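\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{\delta_\Omega}
\newcommand{\kO}{k_\Omega}
\newcommand{\kr}{\kappa_\Omega}

\begin{document}

\title[A short proof of quantitative visibility]
{A short proof of quantitative visibility on strongly Goldilocks domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Nikolov and A. Y. \"Okten bounded the Euclidean length of a Kobayashi
$\lambda$-geodesic in a strongly Goldilocks domain by a function of its
greatest distance to the boundary. We obtain their theorem by integrating one
estimate over the superlevel sets of the boundary distance, without
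subdividing or reparametrizing the curve. The proof needs only a Lipschitz
boundary and does not use one of their monotonicity assumptions. The same
estimate also gives a sharper bound, valid on every Goldilocks domain with
Lipschitz boundary.
\end{abstract}

\maketitle

\section{Introduction}

In a negatively curved space, a geodesic whose ends lie near two different
boundary points has to pass through the interior. For the Kobayashi distance
of a strongly pseudoconvex domain, this behaviour follows from the work of
Balogh and Bonk \cite{BB} on Gromov hyperbolicity. It is known as visibility.
Bharali and Zimmer \cite{BZ} derived it from two growth conditions alone, an
upper bound for the Kobayashi distance and a lower bound for the
Kobayashi--Royden metric. Bounded domains satisfying both are called
Goldilocks.

Nikolov and \"Okten \cite{NO} made visibility quantitative on the subclass of
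strongly Goldilocks domains (see Definition \ref{def:sg}). Their main theorem
says that every $\lambda$-geodesic $\gamma$ satisfies
$l_e(\gamma)\le Cg(D_\gamma)$. Here $l_e(\gamma)$ is the Euclidean length,
$D_\gamma$ is the greatest boundary distance along $\gamma$, and $g$ is an
explicit integral formed from the lower bound for the metric. Their proof,
the only one we know in this generality, follows Liu, Wang and Zhou
\cite{LWZ} and Gehring and Hayman \cite{GH}. It cuts $\gamma$ into arcs along a
geometric progression of boundary distances, solves an implicit inequality
for the length of each arc, and compares the resulting series with an
integral. Finer length estimates are known on special classes of domains, for
instance strongly pseudoconvex domains, Gromov hyperbolic convex domains and
pseudoconvex domains of finite type in $\mathbb C^2$; see
\cite{GW,KNT,LiPW,LiuPW}.

In this note we prove the theorem of \cite{NO}, under weaker hypotheses, as
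Theorem \ref{thm:main}. The proof rests on one observation. The part of
$\gamma$ at distance at least $r$ from the boundary has Kobayashi--Royden
length at most a constant times $\log(1+l_e(\gamma)/r)$. Integration in $r$
then gives a quadratic inequality for $\sqrt{l_e(\gamma)}$, in which $g$
appears directly. The only other ingredient is a standard upper bound for the
Kobayashi distance, which we also prove (Lemma \ref{lem:upper}).

The idea of playing the two growth conditions against each other comes from
\cite{BZ}, where the boundary distance along an almost-geodesic is shown to
decay exponentially away from its deepest point. A related length estimate,
for metrics of power growth, appears in \cite[Section 6]{S}. First and last
passage times, and the device of bounding a length in terms of itself, are
used in \cite{NO} on the individual arcs. We apply them to the whole curve
and use Tonelli's theorem in place of the subdivision.

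Finally, the same observation yields Theorem \ref{thm:sharp}, which improves
the bound and covers all Goldilocks domains with Lipschitz boundary. It plays
no part in the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Notation} $\:$

(i) Throughout, $\Om$ is a bounded domain in $\Cn$, $n\ge1$. We write
$\dO(x)$ for the Euclidean distance from $x$ to $\partial\Om$, and
$d_\Om:=\max_\Om\dO$.

(ii) Curves $\gamma:[0,1]\to\Om$ are absolutely continuous. We put
$$l_e(\gamma):=\int_0^1\|\gamma'(t)\|\,dt<\infty,\qquad
D_\gamma:=\max_{0\le t\le1}\dO(\gamma(t)).$$

(iii) The words increasing and decreasing are meant in the weak sense.

(iv) We say that $\Om$ has Lipschitz boundary if, near each boundary point and
in suitable orthonormal real coordinates $(u,w)\in\mathbb R^{2n-1}\times
\mathbb R$, it is given by $w>f(u)$ with $f$ Lipschitz. A Dini-smooth
boundary, that is, a $\mathcal C^1$ boundary with Dini-continuous unit normal,
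is Lipschitz.

\subsection{The Kobayashi distance}
With $\Delta$ the unit disc, the Kobayashi--Royden metric is
$$\kr(x;v):=\inf\{|\alpha|:\varphi\in\mathcal O(\Delta,\Om),\
\varphi(0)=x,\ \alpha\varphi'(0)=v\}.$$
It is upper semicontinuous, and the Kobayashi distance $\kO(x,y)$ is the
infimum of the lengths $\int_0^1\kr(\gamma;\gamma')\,dt$ of piecewise
$\mathcal C^1$ curves from $x$ to $y$; see \cite{R}. Affine discs show that
\begin{equation}\label{eq:disc}
\kr(x;v)\le\frac{\|v\|}{\dO(x)}.
\end{equation}
In particular, $\kO$ is continuous.

\begin{defn}
Let $\lambda\ge1$. A curve $\gamma:[0,1]\to\Om$ is a \emph{$\lambda$-geodesic}
if
$$\int_a^b\kr(\gamma(t);\gamma'(t))\,dt\le\lambda\,\kO(\gamma(a),\gamma(b)),
\qquad 0\le a\le b\le1.$$
\end{defn}

The next lemma is a special case of the Gehring--Osgood estimate for the
quasihyperbolic distance \cite{GO}. For Dini-smooth domains it also follows
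from the finer bound \cite[Corollary 8]{NA}, which \cite{NO} quotes without
proof. We give the usual direct argument, so that neither result is needed.

\begin{lemma}\label{lem:upper}
If $\Om$ has Lipschitz boundary, then there is $A\ge1$, depending only on
$\Om$, such that
$$\kO(x,y)\le A\log\left(1+\frac{\|x-y\|}{r}\right)
\quad\text{whenever }x,y\in\Om,\ \ \dO(x),\dO(y)\ge r>0.$$
\end{lemma}

\begin{proof}
Near a boundary point, $\dO$ is comparable to the height $w-f(u)$. Hence, by
compactness of $\overline\Om$, there are $c,\rho\in(0,1)$ such that every
$x\in\Om$ admits a unit vector $\nu_x$ with
$$z+t\nu_x\in\Om,\quad \dO(z+t\nu_x)\ge c(\dO(z)+t)
\qquad(z\in\Om,\ \|z-x\|\le\rho,\ 0\le t\le\rho).$$
Near the boundary $\nu_x$ is the direction of the $w$-axis, and elsewhere any
direction will do.

Put $\ell:=\|x-y\|$ and $T:=\min\{2\ell/c,\rho\}$. Move $x$ and $y$ a
distance $T$ in the directions $\nu_x$ and $\nu_y$, using $\nu_x$ for both
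points if $T=2\ell/c$ (in that case $\ell\le\rho$). The new points $x',y'$ have
boundary distance at least $c(r+T)$, and \eqref{eq:disc} gives
$$\kO(x,x')+\kO(y,y')\le2\int_0^T\frac{dt}{c(r+t)}
\le\frac2c\log\left(1+\frac{2\ell}{cr}\right).$$
If $T=2\ell/c$, then the segment $[x',y']$ has length $\ell$, and
$\dO\ge c(r+T)-\ell=cr+\ell$ on it. So
$$\kO(x',y')\le\frac{\ell}{cr+\ell}\le\log\left(1+\frac{\ell}{cr}\right).$$
Otherwise $T=\rho<2\ell/c$. Then $x',y'$ lie in the fixed compact set
$\{z\in\Om:\dO(z)\ge c\rho\}$, and $\ell/r\ge c\rho/(2d_\Om)$. So
$\kO(x',y')$ is at most a constant times $\log(1+\ell/r)$. In both cases we
conclude by the triangle inequality and Bernoulli's inequality
$\log(1+as)\le a\log(1+s)$, valid for $a\ge1$ and $s\ge0$.
\end{proof}

\section{Strongly Goldilocks domains}

\subsection{Definition}
We consider lower bounds of the form
\begin{equation}\label{eq:lower}
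\kr(x;v)\ge\frac{\|v\|}{\omega(\dO(x))},\qquad x\in\Om,\ v\in\Cn,
\end{equation}
where $\omega:(0,d_\Om]\to(0,\infty)$. We set $h(r):=\omega(r)/r$.

\begin{defn}[\cite{NO}]\label{def:sg}
The domain $\Om$ is \emph{strongly Goldilocks} if its boundary is Dini-smooth
and \eqref{eq:lower} holds for some $\omega$ such that

(a) $h$ is decreasing and $h(d_\Om)\ge e$;

(b) $\omega\log h$ is increasing;

(c) $g(r):=\displaystyle\int_0^r h(s)\log h(s)\,ds$ is finite for
$0<r\le d_\Om$.
\end{defn}

\subsection{Quantitative visibility}
The following statement contains the main theorem of \cite[Section 3.3]{NO}.

\begin{thm}\label{thm:main}
Let $\Om$ be a strongly Goldilocks domain. More generally, let $\Om$ have
Lipschitz boundary and satisfy \eqref{eq:lower}, \emph{(a)} and \emph{(c)}.
Then every $\lambda$-geodesic $\gamma:[0,1]\to\Om$ satisfies
$$l_e(\gamma)\le C\,g(D_\gamma),$$
where $C=4\lambda A+2\lambda^2A^2$ depends only on $\Om$ and $\lambda$.
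\end{thm}

Fix a $\lambda$-geodesic $\gamma$ in a domain with Lipschitz boundary, and
write
$$L:=l_e(\gamma),\quad D:=D_\gamma,\quad B:=\lambda A,\quad
\delta(t):=\dO(\gamma(t)),\quad \kappa(t):=\kr(\gamma(t);\gamma'(t)).$$

\begin{lemma}\label{lem:level}
For $0<r\le D$ we have
$\displaystyle\int_{\{\delta\ge r\}}\kappa(t)\,dt\le B\log(1+L/r)$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and last points of the nonempty compact set
$\{\delta\ge r\}$. Since $\|\gamma(a)-\gamma(b)\|\le L$, Lemma
\ref{lem:upper} gives
\[
\int_{\{\delta\ge r\}}\kappa(t)\,dt\le\int_a^b\kappa(t)\,dt
\le\lambda\,\kO(\gamma(a),\gamma(b))\le B\log(1+L/r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $h$ is decreasing, $\omega(s)=sh(s)\le\int_0^sh(r)\,dr$. So
\eqref{eq:lower}, Tonelli's theorem and Lemma \ref{lem:level} give
$$L\le\int_0^1\kappa(t)\int_0^{\delta(t)}h(r)\,dr\,dt
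=\int_0^Dh(r)\int_{\{\delta\ge r\}}\kappa(t)\,dt\,dr
\le B\int_0^Dh(r)\log\left(1+\frac Lr\right)dr.$$
Since $h=h(r)\ge1$ and $\log(1+s)\le\sqrt s$ for $s\ge0$,
\begin{equation}\label{eq:young}
h\log\left(1+\frac Lr\right)\le h\log\left(h^2\Bigl(1+\frac{L}{rh^2}\Bigr)\right)
\le2h\log h+\sqrt{\frac Lr}.
\end{equation}
Therefore
$$L\le2Bg(D)+2B\sqrt{LD}\le2Bg(D)+\frac L2+2B^2D.$$
Now $L$ is finite, and $2D\le g(D)$ because $h\ge e$. Hence
$L\le(4B+2B^2)g(D)$.
\end{proof}

Inequality \eqref{eq:young} is a form of Young's inequality for the Orlicz
pair formed by $s\log s$ and the exponential. This accounts for the integrand
in the definition of $g$.

\begin{rem}\label{rem:buseman}
Let $\hat\kappa_\Om(x;\cdot)$ be the Kobayashi--Buseman metric, the largest
seminorm below $\kr(x;\cdot)$. The right-hand side of \eqref{eq:lower} is a
norm in $v$, so \eqref{eq:lower} holds for $\hat\kappa_\Om$ too. The same proof
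therefore covers the $\lambda$-geodesics for $\hat\kappa_\Om$ that are also
considered in \cite{NO}. This applies to Theorem \ref{thm:sharp} as well.
\end{rem}

\section{A sharper bound on Goldilocks domains}

When $\omega$ is increasing, we may integrate Lemma \ref{lem:level} over the
values of $\omega$ instead of the values of $\dO$. This removes the logarithm
from the integral.

\begin{thm}\label{thm:sharp}
Let $\Om$ have Lipschitz boundary and satisfy \eqref{eq:lower}, where $\omega$
is increasing and $\int_0^{d_\Om}\omega(r)\,dr/r<\infty$. Then every
$\lambda$-geodesic $\gamma:[0,1]\to\Om$ satisfies
\begin{equation}\label{eq:sharp}
l_e(\gamma)\le4\lambda^2A^2\left(\omega(D_\gamma)
\log\Bigl(1+\frac{\omega(D_\gamma)}{D_\gamma}\Bigr)
+\int_0^{D_\gamma}\frac{\omega(r)}{r}\,dr\right).
\end{equation}
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{lem:level}, and put $W:=\omega(D)$ and
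$I:=\int_0^D\omega(r)\,dr/r$. The hypotheses force $\omega(0+)=0$, so
$r_s:=\inf\{r:\omega(r)>s\}$ lies in $(0,D]$ for $0<s<W$. If
$\omega(\delta(t))>s$, then $\delta(t)\ge r_s$. By \eqref{eq:lower}, Tonelli's
theorem and Lemma \ref{lem:level},
$$L\le\int_0^1\omega(\delta(t))\kappa(t)\,dt
\le\int_0^W\int_{\{\delta\ge r_s\}}\kappa(t)\,dt\,ds
\le B\int_0^W\log\left(1+\frac L{r_s}\right)ds.$$
We have $1+L/r_s\le(1+L/D)D/r_s$. Also $r>r_s$ implies $\omega(r)>s$, whence
$$\int_0^W\log\frac D{r_s}\,ds=\int_0^W\int_{r_s}^D\frac{dr}r\,ds\le I.$$
Thus $L\le BW\log(1+L/D)+BI$. Since
$1+\frac LD\le\bigl(1+\frac{2BW}D\bigr)\bigl(1+\frac L{2BW}\bigr)$, it follows
that
$$L\le BW\log\left(1+\frac{2BW}D\right)+\frac L2+BI.$$
As $B\ge1$, Bernoulli's inequality now gives \eqref{eq:sharp}.
\end{proof}

On a Goldilocks domain the increasing function
$$M_\Om(r):=\sup\{1/\kr(x;v):\dO(x)\le r,\ \|v\|=1\}$$
satisfies $\int_0^{d_\Om}M_\Om(r)\,dr/r<\infty$ by definition \cite{BZ}. So
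Theorem \ref{thm:sharp} applies, with $\omega=M_\Om$, to every Goldilocks domain
with Lipschitz boundary. The right-hand side of \eqref{eq:sharp} tends to $0$
with $D_\gamma$, because
$\omega(D)\log(1/D)\le2\int_D^{\sqrt D}\omega(r)\,dr/r$ for small $D$. Thus
\eqref{eq:sharp} is a quantitative form of visibility on these domains.

We end by comparing the two bounds. On a strongly Goldilocks domain,
$\omega=(\omega\log h)/\log h$ is increasing by (a) and (b). Moreover, (a)
gives
$$\int_0^Dh(r)\,dr\le g(D),\qquad
\omega(D)\log(1+h(D))\le2Dh(D)\log h(D)\le2g(D).$$
So the expression in parentheses in \eqref{eq:sharp} is at most $3g(D_\gamma)$.
If $\omega(r)$ is a multiple of $r^\epsilon$ with $0<\epsilon<1$, both bounds
have order $D^\epsilon\log(1/D)$ as $D\to0$. If $\omega(r)=(\log(1/r))^{-p}$ near
$0$, then $g(D)$ is finite only for $p>2$ and has order $(\log(1/D))^{2-p}$,
whereas \eqref{eq:sharp} has order $(\log(1/D))^{1-p}$ for every $p>1$.

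\end{document}
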